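\documentclass[10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathrm L}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title[The area law for perturbed Landau Hamiltonians]{On the area law for perturbed Landau Hamiltonians with rough fields and arbitrary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ground states of the planar ideal Fermi gas whose magnetic field tends to a constant $B_0>0$ and whose electric potential tends to zero at infinity. The fields need only be uniformly locally in $\Lp^q$ for some $q>1$, and the convergence may hold in the sense of distributions, at no rate. If the Fermi energy is not a Landau level, every R\'enyi entanglement entropy is asymptotically equal to that of the constant field, uniformly over all bounded measurable regions. We also determine exactly which regions obey the area law with its usual coefficient. For R\'enyi index $\alpha\ge1/2$ these are the sets of finite perimeter. For $\alpha<1/2$ a further condition is necessary and sufficient, and Lipschitz regions satisfy it. For fields with power decay we obtain a remainder estimate that is optimal for $\alpha\ge1/2$. At a Landau level, a potential with Gaussian decay can produce a volume law.
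\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A ground state of non-interacting fermions is described by a spectral projection $P$ of the single-particle Hamiltonian. Its entanglement entropy in a bounded set $E$ is
\begin{equation}\label{eq:S}
S_\alpha(P,E):=\tr h_\alpha(1_EP1_E),
\end{equation}
where $h_\alpha$ is the R\'enyi function \eqref{eq:h}. One asks how it grows for $E=L\Lambda$ as $L\to\infty$. For the Laplacian on $\R^d$ the order is $L^{d-1}\ln L$ \cite{LSS14}, and M\"uller and Schulte \cite{MS} showed that this persists under compactly supported potentials.

For a constant magnetic field in the plane the entropy is asymptotically proportional to $L|\partial\Lambda|$. This area law is due to Charles and Estienne \cite{CE} for the lowest Landau level, and to Leschke, Sobolev and Spitzer \cite{LSS} for any Fermi energy and $C^3$ boundaries. Pfeiffer and Spitzer \cite{PS1} cover $C^2$ regions and polygons, and in \cite{PS2} they name these as the weakest assumptions known to them. On sets of finite perimeter, asymptotics are known for the particle number variance of the Ginibre ensemble \cite{Lin} and, without magnetic field, for polynomial test functions; see the account of the work of Fournais, Larsen, Seiringer and Solovej in \cite{KL}.

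The closest earlier work is the stability theorem of Pfeiffer \cite{P}. It says that on a Lipschitz region the entropy changes by $o(L)$ if the magnetic field $B$ and the potential $V$ satisfy $B-B_0=O(|x|^{-1-\varepsilon})$ and $V=O(|x|^{-\varepsilon})$. For $\alpha\le1/3$ it requires the same decay for about $1/\alpha-2$ derivatives.

Our main result, Theorem~\ref{thm:stab}, removes the differentiability, the decay rates, the boundedness of the fields and all assumptions on the boundary. Theorem~\ref{thm:area} then characterises the regions for which the area law holds; here $\alpha=1/2$ turns out to be a sharp threshold. Theorem~\ref{thm:rate} quantifies the remainder, and Proposition~\ref{prop:vol} shows that nothing of the kind holds when the Fermi energy is a Landau level. One question is left open: for $\alpha<1/2$ we do not know the optimal exponent in Theorem~\ref{thm:rate}.

As in \cite{LSS,P}, we work with the singular values of $1_{E^c}P1_E$ and decompose this operator along unit squares. In place of a resolvent expansion, we compare the entropy from both sides with a geometric quantity $N(E)$, and show that it is an average over large windows up to an error that is small relative to $N(E)$. In each window we may choose a new gauge, so no decay of the vector potential is needed. Several ingredients are borrowed. Factorising the heat semigroup to get Schatten bounds follows Simon \cite{Simon}. Limits of translated operators are a standard way to find essential spectra \cite{LaSi}; for smooth fields compare \cite{Iw}. Our lower bound uses Luecking's sparse lattice argument \cite{Lue}, and $N(E)$ is modelled on the mean oscillation criteria for Hankel operators on Fock space \cite{Is}. The blow-up argument is a nonlinear relative of the formula in \cite{Dav}.

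\section{Notations and preliminaries}

A \emph{region} is any bounded measurable subset of $\R^2$. We write $D_r(x)$ for the open disc, $D_r:=D_r(0)$, and $|E|$ for Lebesgue measure. The distributional perimeter of $E$ in $\Omega$ is $\Per(E;\Omega)$, and $\Per(E):=\Per(E;\R^2)$. For Lipschitz regions this is the length of the boundary. A \emph{grid} is a translated and rotated copy of the standard tiling by unit squares. Its \emph{cells} $Q_z$ are labelled by their centres, and $\chi_z:=1_{Q_z}$. The constants $C,c>0$ may change from line to line. They do not depend on $E$, on the grid or on $L$, and they depend on $\ell$ or $\delta$ only if so marked.

For a compact operator $K$ let $s_1(K)\ge s_2(K)\ge\dots$ be its singular values and $\|K\|_p^p:=\sum_ns_n(K)^p$. The operator norm is $\|K\|$.

\begin{proposition}[Rotfel'd \cite{Rot}]\label{prop:rot}
If $g\colon[0,\infty)\to[0,\infty)$ is continuous and concave with $g(0)=0$, then $K\mapsto\sum_ng(s_n(K))$ is subadditive on compact operators. In particular this holds for $\|K\|_p^p$ with $0<p\le1$.
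\end{proposition}

Throughout we fix $\alpha>0$ and put $\beta:=\min(\alpha,1/2)$. On $[0,1]$ let
\begin{equation}\label{eq:h}
h_\alpha(x):=\frac{\ln(x^\alpha+(1-x)^\alpha)}{1-\alpha}\quad(\alpha\ne1),\qquad h_1(x):=-x\ln x-(1-x)\ln(1-x).
\end{equation}
Define $f$ by $f(\sqrt{x(1-x)})=h_\alpha(x)$, and by $f(s)=\ln2$ for $s\ge1/2$. Since $h_\alpha$ is analytic in $(0,1)$ and even about $1/2$, the restriction of $f$ to $(0,1/2]$ is smooth. We compare $f$ with the concave increasing function
\[
\phi(t):=t^\alpha\ \ (\alpha<1),\qquad\phi(t):=t\ln(e+1/t)\ \ (\alpha=1),\qquad\phi(t):=t\ \ (\alpha>1).
\]
The explicit formulas give
\begin{equation}\label{eq:phi}
\phi(\lambda t)\le C\max(\lambda,\lambda^\beta)\phi(t),\qquad f(s)\le C\phi(s^2),\qquad0\le sf'(s)\le Cf(s),
\end{equation}
and $f(s)\ge c\phi(s^2)\ge cs^2$ for $s\le1/2$. We set
\[
\Phi(K):=\sum_nf(s_n(K)),\qquad\Psi(K):=\tr\phi(K^*K),\qquad T_E(X):=1_{E^c}X1_E .
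\]
Thus $\Phi\le C\Psi$, and $\Phi(K)\ge c\Psi(K)$ if $\|K\|\le1/2$. If $P$ is an orthogonal projection and $M=1_EP1_E$, then $T_E(P)^*T_E(P)=M-M^2$. Hence
\[
\|T_E(P)\|\le1/2,\qquad S_\alpha(P,E)=\Phi(T_E(P)).
\]
Multiplying $K$ by contractions does not increase $\Phi$ or $\Psi$. Moreover,
\begin{equation}\label{eq:Psi}
\Psi(K+K')\le2\Psi(K)+2\Psi(K'),\qquad\phi(\|K\|_2^2)\le\Psi(K)\le\sum_{z,z'}\Psi(\chi_zK\chi_{z'}).
\end{equation}
The first bound follows from $|K+K'|^2\le2|K|^2+2|K'|^2$ and Proposition~\ref{prop:rot}, and the second from the subadditivity of $\phi$. For the third, apply Proposition~\ref{prop:rot} to $K^*K=\sum_zK^*\chi_zK$, take adjoints and repeat.

\begin{lemma}\label{lem:cont}
Let $K,K'$ belong to all Schatten classes and let $\delta>0$. Then
\begin{align}
|\Phi(K')-\Phi(K)|&\le\delta\,\Phi(K)+C_\delta\Psi(K'-K),\label{eq:cont1}\\
|\Phi(K')-\Phi(K)|&\le C\|K'-K\|_{2\beta}^{2\beta}.\label{eq:cont2}
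\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:phi} there is a $k$ with $f(\lambda s)\le\lambda^kf(s)$ for $\lambda\ge1$. Let $n(s;K)$ count the singular values above $s$. For $0<\tau<1$, Ky Fan's inequality gives $n(s;K')\le n((1-\tau)s;K)+n(\tau s;K'-K)$. Integrating against $f'(s)\,ds$ yields
\[
\Phi(K')\le(1-\tau)^{-k}\Phi(K)+\tau^{-k}\Phi(K'-K).
\]
The same holds with $K$ and $K'$ exchanged, and \eqref{eq:cont1} follows for small $\tau$.

Next, $f(s)=\int\min(s,t)\,\varrho(dt)$, where $\varrho$ is $-f''(t)\,dt$ on $(0,1/2)$ plus the mass $f'(\frac12-)$ at $1/2$. For $\alpha<1$ we have $|f''(t)|\le Ct^{2\alpha-2}$, and for $\alpha\ge1$ we have $|f''(t)|\le C|\ln t|$. For $\alpha=1/2$ we have $f(t)=\ln(1+2t)$ on $[0,1/2]$. In every case $\int\min(s,t)\,|\varrho|(dt)\le Cs^{2\beta}$. Now \eqref{eq:cont2} follows by applying Proposition~\ref{prop:rot} to $\min(\cdot,t)$ and integrating.
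\end{proof}

\section{Setting and main results}\label{sec:main}

Let $B_0>0$, $A_0(x):=\frac{B_0}2(-x_2,x_1)$ and $H_0:=(-i\nabla-A_0)^2$. The spectrum of $H_0$ consists of the Landau levels $B_0(2l+1)$, $l=0,1,\dots$.

\begin{definition}
A pair $(B,V)$ of real functions on $\R^2$ is \emph{admissible} if
\[
\sup_y\int_{D_1(y)}\big(|B|^q+|V|^q\big)<\infty\quad\text{for some }q>1,
\]
and if $B(\cdot+y)\to B_0$ and $V(\cdot+y)\to0$ as distributions when $|y|\to\infty$.
\end{definition}

This includes all bounded measurable fields with $B(x)\to B_0$ and $V(x)\to0$, in particular those of \cite{P}. It also includes Coulomb singularities, and perturbations such as $\cos|x|^2$ that do not decay.

Choose any $A\in\Lp^2_{\rm loc}$ with $\curl A=B$ and put $\pp:=-i\nabla-A$. Let $H=\pp^2+V$ be the operator of the form $\|\pp u\|^2+\langle u,Vu\rangle$ on $\{u\in\Lp^2:\pp u\in\Lp^2\}$. By the diamagnetic and Sobolev inequalities, $V$ is infinitesimally form bounded, so $H$ is self-adjoint and bounded below. Replacing $A$ by $A-\nabla\lambda$ with real $\lambda\in H^1_{\rm loc}$ replaces $H$ by $e^{-i\lambda}He^{i\lambda}$ \cite{Lein}, which changes no entropy.

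Let $I$ be a compact interval that contains a Landau level and whose endpoints are not Landau levels. We write
\[
P:=1_I(H),\qquad\Pi:=1_I(H_0).
\]
This covers the Fermi projection $1_{\le\mu}(H)$ for $\mu>B_0$, $\mu\notin\sigma(H_0)$. If $I$ contained no Landau level, $P$ would have finite rank by Lemma~\ref{lem:ess} and all entropies would be bounded in $E$.

\begin{theorem}\label{thm:stab}
Let $\alpha>0$ and let $(B,V)$ be admissible. For every $\delta>0$ there is a $C_\delta<\infty$ such that, for every region $E$,
\[
|S_\alpha(P,E)-S_\alpha(\Pi,E)|\le\delta\,S_\alpha(\Pi,E)+C_\delta .
\]
\end{theorem}

To describe the regions that obey the area law, we put
\[
o_r(x):=\frac{|D_r(x)\cap\Lambda|\,|D_r(x)\setminus\Lambda|}{|D_r|^2},\qquad\kappa_\alpha:=\int_{-1}^1\big(v(t)(1-v(t))\big)^\alpha dt,
\]
where $v(t):=|D_1\cap\{x_1<t\}|/\pi$.

\begin{theorem}\label{thm:area}
There is a constant $m=m(\alpha,B_0,I)\in(0,\infty)$ such that the following holds for all admissible $(B,V)$ and all regions $\Lambda$.
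\begin{enumerate}
\item[(a)] $\liminf_{L\to\infty}L^{-1}S_\alpha(P,L\Lambda)\ge m\Per(\Lambda)$, also if $\Per(\Lambda)=\infty$.
\item[(b)] If $\alpha\ge1/2$, then
\begin{equation}\label{eq:area}
\lim_{L\to\infty}L^{-1}S_\alpha(P,L\Lambda)=m\Per(\Lambda).
\end{equation}
\item[(c)] If $\alpha<1/2$ and $\Per(\Lambda)<\infty$, then \eqref{eq:area} holds if and only if
\begin{equation}\label{eq:crit}
\lim_{r\to0}\frac1r\int_{\R^2}o_r(x)^\alpha\,dx=\kappa_\alpha\Per(\Lambda).
\end{equation}
This is the case whenever $|\{x:\dist(x,\partial\Lambda)<r\}|=O(r)$ as $r\to0$.
\item[(d)] There is a connected open region $\Lambda$ of finite perimeter such that, for every $\alpha<1/2$, we have $S_\alpha(P,L\Lambda)\ge cL^{2-2\alpha}(\ln L)^{-2}$ for large $L$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a) and Theorem~\ref{thm:stab}, $S_\alpha(P,L\Lambda)/S_\alpha(\Pi,L\Lambda)\to1$ for every region of positive measure, even when neither entropy is of order $L$.
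\end{remark}

If $\Pi$ is the projection onto the lowest $\nu+1$ Landau levels and $\Lambda$ is a disc, \cite[Theorem 8]{LSS} states that $S_\alpha(\Pi,L\Lambda)=L\sqrt{B_0}|\partial\Lambda|M_{\le\nu}(h_\alpha)+o(L)$. Here
\[
M_{\le\nu}(h_\alpha)=\frac1{2\pi}\int_\R\tr h_\alpha(\mathcal K_{\nu,\xi})\,d\xi,
\]
and $\mathcal K_{\nu,\xi}$ is the compression to $\Lp^2(\xi,\infty)$ of the projection onto the first $\nu+1$ Hermite functions. This identifies $m$ and gives the following.

\begin{corollary}
Let $(B,V)$ be admissible and $B_0(2\nu+1)<\mu<B_0(2\nu+3)$ with an integer $\nu\ge0$. Then
\[
S_\alpha(1_{\le\mu}(H),L\Lambda)=L\sqrt{B_0}\,\Per(\Lambda)\,M_{\le\nu}(h_\alpha)+o(L)
\]
for all $\alpha>0$ if $\Lambda$ is a Lipschitz region, and for all $\alpha\ge1/2$ if $\Lambda$ is any region of finite perimeter.
\end{corollary}

\begin{theorem}\label{thm:rate}
Let $|B-B_0|+|V|\le C(1+|x|)^{-\varepsilon}$ with $0<\varepsilon<1$, and let $\Lambda$ be a Lipschitz region. Then
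\[
S_\alpha(P,L\Lambda)-S_\alpha(\Pi,L\Lambda)=O\big(L^{1-\varepsilon\min(1,2\alpha)}\big).
\]
For $\alpha\ge1/2$ one cannot replace $O$ by $o$, even for a disc and $V=0$.
\end{theorem}

It is observed in \cite{P} that the leading coefficient can change when an endpoint of $I$ is a Landau level. In fact the order of growth can change.

\begin{proposition}\label{prop:vol}
Let $B=B_0$ and $V(x)=\frac{B_0}3e^{-B_0|x|^2}\cos(\frac32B_0|x|^2-\frac\pi8)$. Let $\Lambda$ be a disc whose closure lies in an open sector of angle $\pi/4$ with vertex $0$. Then for every $\alpha>0$ we have $S_\alpha(1_{\le B_0}(H),L\Lambda)\ge cL^2$ for large $L$.
\end{proposition}

\section{The Ansatz for the proof of Theorem~\ref{thm:stab}}

The kernel of $\Pi$ has modulus $\frac{B_0}{2\pi}e^{-t/2}|\sum_l\mathcal L_l(t)|$, where $t=B_0|x-y|^2/2$, the $\mathcal L_l$ are the Laguerre polynomials, and the sum runs over the levels in $I$. We have $\mathcal L_l(0)=1$, and our assertions do not depend on the unit of length. We may therefore assume that $B_0$ is so small that
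\begin{equation}\label{eq:low}
|\Pi(x,y)|\ge c\qquad\text{for }|x-y|\le6.
\end{equation}
Translations and rotations act on $\Pi$ as gauge transformations.

The next theorem contains everything we need to know about $P$. It is proved in Section~\ref{sec:kernel}, and it applies to $\Pi$ as well.

\begin{theorem}\label{thm:kernel}
Let $(B,V)$ be admissible.
\begin{enumerate}
\item[(i)] $P$ has an integral kernel with $|P(x,y)|\le Ce^{-c|x-y|}$.
\item[(ii)] $\|1_YP\|_p\le C_p|Y|^{1/2}$ for every $p>0$ and every measurable subset $Y$ of a cell.
\item[(iii)] Given $r,\epsilon>0$, for all sufficiently large $|y|$ there is a real function $\lambda$ such that the kernel of $e^{-i\lambda}Pe^{i\lambda}-\Pi$ is bounded by $\epsilon$ on $D_r(y)\times D_r(y)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:block}
Let $X$ be $P$, $\Pi$ or $e^{-i\lambda}Pe^{i\lambda}-\Pi$, and let $Y,Y'$ be subsets of cells. If the kernel of $X$ is bounded by $\epsilon$ on $Y\times Y'$, then $\Psi(1_YX1_{Y'})\le C\epsilon^\beta\phi(|Y||Y'|)$.
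\end{lemma}

\begin{proof}
By (i) we may assume $\epsilon\le C$. Let $s_n$ be the singular values of $1_YX1_{Y'}$ and $a:=|Y||Y'|$. By (ii) and $1_YP1_{Y'}=(1_YP)(1_{Y'}P)^*$, we have $s_n\le C_jn^{-j}a^{1/2}$ for every $j$. The Hilbert--Schmidt norm gives $s_n\le\epsilon a^{1/2}$. Hence $s_n^2\le C_j\epsilon n^{-j}a$. Choose $j>1/\beta$ and sum, using \eqref{eq:phi}.
\end{proof}

For a measurable set $E$ we define
\[
g_E(x):=\phi\big(|D_3(x)\cap E|\,|D_3(x)\setminus E|\big),\qquad N(E;\Omega):=\int_\Omega g_E,\qquad N(E):=N(E;\R^2).
\]
For two cells of a grid, let $R_{zz'}$ be the smallest rectangle of cells containing both. Then
\begin{equation}\label{eq:path}
\phi\big(|Q_z\setminus E|\,|Q_{z'}\cap E|\big)\le CN(E;R_{zz'}).
\end{equation}
To see this, put $a_u:=|Q_u\cap E|$, and note that for $x\in Q_u$ the disc $D_3(x)$ contains $Q_u$ and its neighbours. If $a_z\ge1/2$, then $(1-a_z)a_{z'}\le2a_z(1-a_z)$, and it suffices to integrate over $Q_z$. The case $a_{z'}\le1/2$ is symmetric. Otherwise $R_{zz'}$ contains adjacent cells with $a_u<1/2\le a_{u'}$, and $g_E\ge\phi(1/4)$ on $Q_u$.

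Suppose that each block $\chi_zK\chi_{z'}$ of a compact operator $K$ has the form $1_YT_E(P)1_{Y'}$ with $Y\subset Q_z$ and $Y'\subset Q_{z'}$. Let $\mathcal Z$ be the set of pairs $(z,z')$ with a non-zero block. Then \eqref{eq:Psi}, Lemma~\ref{lem:block}, Theorem~\ref{thm:kernel}(i) and \eqref{eq:path} give
\begin{equation}\label{eq:master}
\Psi(K)\le C\int g_E(x)\sum_{(z,z')\in\mathcal Z:\ x\in R_{zz'}}e^{-c|z-z'|}\,dx.
\end{equation}
If $x\in R_{zz'}$, then $z$ and $z'$ are within $|z-z'|+1$ of $x$. So the terms of the inner sum with $|z-z'|\ge t$ add up to at most $Ce^{-ct}$, with a smaller $c$.

\begin{proposition}\label{prop:two}
Let $E$ be measurable, let $R$ be a square of integer side length in any position, and let $R^-:=\{x:D_3(x)\subset R\}$. Then, with $C$ independent of $R$,
\begin{align}
\Phi(1_RT_E(P)1_R)&\le CN(E;R),\label{eq:up}\\
N(E;R^-)&\le C\,\Phi(1_RT_E(\Pi)1_R)+\tfrac14N(E;R).\label{eq:down}
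\end{align}
For every region $E$ we have $S_\alpha(P,E)\le CN(E)$ and $N(E)\le CS_\alpha(\Pi,E)$.
\end{proposition}

\begin{proof}
Use a grid for which $R$ is a union of cells. Both upper bounds are immediate from \eqref{eq:master}.

Let $T:=T_E(\Pi)$, $k\ge10$ and $y\in[0,k)^2$. Let $W$ be the union of the discs $D_3(x)$ with $x\in(y+k\mathbb Z^2)\cap R^-$. Write $1_WT1_W=T_d+T_o$, where $T_d$ is the direct sum of the compressions of $T$ to these discs. By \eqref{eq:low} and \eqref{eq:Psi},
\[
\sum_xg_E(x)\le C\Psi(T_d)\le C\Psi(1_RT1_R)+C\Psi(T_o).
\]
Each cell meets at most one of the discs, and the non-zero blocks of $T_o$ lie in $R$ and have $|z-z'|\ge k-8$. Thus $\Psi(T_o)\le Ce^{-ck}N(E;R)$ by \eqref{eq:master}. Integration over $y$ gives
\[
N(E;R^-)\le Ck^2\,\Phi(1_RT1_R)+Ck^2e^{-ck}N(E;R).
\]
Fixing a large $k$ proves \eqref{eq:down}. For the last claim, let $R^-$ contain the support of $g_E$.
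\end{proof}

For a positive integer $\ell$ let $R_\ell:=[-\ell/2,\ell/2)^2$. With $d\rho$ the normalised Haar measure on $SO(2)$, we define the window average
\[
S^\ell(P,E):=\frac1{\ell^2}\iint\Phi\big(1_{x+\rho R_\ell}T_E(P)1_{x+\rho R_\ell}\big)\,dx\,d\rho .
\]
Let $N_\beta(E)$ be $N(E)$ formed with the index $\beta$ in place of $\alpha$.

\begin{lemma}\label{lem:loc}
There are numbers $\eta_\ell\to0$ such that, for every region $E$,
\[
|S^\ell(P,E)-S_\alpha(P,E)|\le\min\big(\eta_\ell N(E),\ C\ell^{-1}N_\beta(E)\big).
\]
\end{lemma}

\begin{proof}
Let $T:=T_E(P)$. Tile the plane by the squares $R=y+\rho(R_\ell+\ell j)$, $j\in\mathbb Z^2$. Let $\Xi$ be the union of their edges, and put $T':=\sum_R1_RT1_R$. The average of $\Phi(T')$ over $y\in\rho R_\ell$ and $\rho$ is $S^\ell(P,E)$.

If $Q_z$ and $Q_{z'}$ lie in different squares and $x\in R_{zz'}$, then $\dist(x,\Xi)\le|z-z'|+2$. So \eqref{eq:master} gives
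\[
\Psi(T-T')\le C\int g_E(x)e^{-c\dist(x,\Xi)}dx,
\]
and the average of the right-hand side is at most $C\ell^{-1}N(E)$. By \eqref{eq:cont1} and Proposition~\ref{prop:two}, the difference in question is at most $(C\delta+C_\delta/\ell)N(E)$ for every $\delta$. This is the first bound. For the index $\beta$ we have $\Psi=\|\cdot\|_{2\beta}^{2\beta}$, so \eqref{eq:cont2} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Fix $\delta>0$, and fix $\ell$ so that $\eta_\ell\le\delta$ for both $P$ and $\Pi$. For a window $R=x+\rho R_\ell$ put
\begin{equation}\label{eq:Delta}
\Delta_R:=\big|\Phi(1_RT_E(P)1_R)-\Phi(1_RT_E(\Pi)1_R)\big|.
\end{equation}
This number does not depend on the gauge of $P$. Given $\epsilon>0$, Theorem~\ref{thm:kernel}(iii) provides an $r_0$ such that for $|x|\ge r_0$ there is a gauge in which $|P-\Pi|\le\epsilon$ on $R\times R$. In that gauge, \eqref{eq:Psi}, Lemma~\ref{lem:block} and \eqref{eq:path} yield
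\[
\Psi(1_RT_E(P-\Pi)1_R)\le C\ell^4\epsilon^\beta N(E;R).
\]
By \eqref{eq:cont1} and \eqref{eq:up}, $\Delta_R\le(C\delta+C_\delta\ell^4\epsilon^\beta)N(E;R)$. We choose $\epsilon$ so that the bracket is at most $C\delta$. For $|x|<r_0$ we use $\Delta_R\le CN(E;R)\le C\ell^2$.

Since $\ell^{-2}\int N(E;x+\rho R_\ell)\,dx=N(E)$, integration and Lemma~\ref{lem:loc} give
\[
|S_\alpha(P,E)-S_\alpha(\Pi,E)|\le C\delta N(E)+Cr_0^2.
\]
Here $r_0$ does not depend on $E$, and $N(E)\le CS_\alpha(\Pi,E)$.
\end{proof}

\section{Kernel estimates}\label{sec:kernel}

We may assume $q<2$. The potential $V$ is in the Kato class. The diamagnetic inequality and the Gaussian heat kernel bound \cite[Sections B.6 and B.13]{Simon} therefore give
\begin{equation}\label{eq:heat}
|e^{-H}(x,y)|\le Ce^{-c|x-y|^2}.
\end{equation}
We also use the Combes--Thomas estimate \cite{CT}: uniformly for $\zeta$ in a compact subset of the resolvent set,
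\begin{equation}\label{eq:CT}
\|\chi_z(H-\zeta)^{-1}\chi_{z'}\|+\|\chi_z\pp(H-\zeta)^{-1}\chi_{z'}\|\le Ce^{-c|z-z'|}.
\end{equation}
Its usual proof applies. Let $\mathcal Q$ be the form domain and $\psi(x):=\tau\min(|x-z'|,|z-z'|)$. Then $e^\psi He^{-\psi}-H$ has norm $O(\tau)$ from $\mathcal Q$ to $\mathcal Q^*$. For small $\tau$, a Neumann series bounds $e^\psi(H-\zeta)^{-1}e^{-\psi}$ from $\Lp^2$ to $\mathcal Q$, which gives \eqref{eq:CT}.

\begin{lemma}\label{lem:limit}
Let $|y_n|\to\infty$. There are a $\gamma>0$ and operators $H_n$, obtained from $H$ by translating $y_n$ to the origin and changing the gauge, with the following properties. Let $u_n\in\mathcal D(H_n)$ satisfy $\|u_n\|+\|H_nu_n\|\le1$.
\begin{enumerate}
\item[(i)] For every $r$ we have $\|u_n\|_{C^{0,\gamma}(D_r)}\le C_r$ for $n\ge n_r$, with $C_r$ and $n_r$ independent of $(u_n)$.
\item[(ii)] If $u_n\rightharpoonup u$ and $H_nu_n\rightharpoonup v$ along a subsequence, then $u\in\mathcal D(H_0)$ and $H_0u=v$.
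\end{enumerate}
\end{lemma}

\begin{proof}
The functions $b_n:=B(\cdot+y_n)-B_0$ and $V_n:=V(\cdot+y_n)$ tend to zero weakly in $\Lp^q(D_r)$ for every $r$. Fix $2<t<2q/(2-q)$. Convolution with $k(x):=(-x_2,x_1)/(2\pi|x|^2)$ is compact from $\Lp^q(D_r)$ to $\Lp^t(D_r)$. So if $r_n\to\infty$ slowly enough, then $a_n:=k*(1_{D_{r_n}}b_n)$ tends to zero in $\Lp^t_{\rm loc}$.

We have $\operatorname{div}a_n=0$, and $\curl a_n=b_n$ on $D_{r_n}$. Hence $A(\cdot+y_n)-A_0-a_n=\nabla\lambda_n$ on $D_{r_n}$ for some $\lambda_n\in H^1(\R^2)$. Put $A_n:=A(\cdot+y_n)-\nabla\lambda_n$, $\pp_n:=-i\nabla-A_n$ and $H_n:=\pp_n^2+V_n$. Then $A_n\to A_0$ in $\Lp^t_{\rm loc}$, and $\operatorname{div}A_n=0$ on $D_{r_n}$.

The form bound gives $\|\pp_nu_n\|\le C$. By the diamagnetic inequality $|u_n|$ is bounded in $H^1$, so $u_n$ is bounded in $\Lp^p$ for all $2\le p<\infty$. It follows that $-i\nabla u_n=\pp_nu_n+A_nu_n$ is bounded in $\Lp^2_{\rm loc}$. On $D_{r_n}$ we have, as distributions,
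\begin{equation}\label{eq:ell}
-\Delta u_n=H_nu_n-V_nu_n+2A_n\cdot\pp_nu_n+|A_n|^2u_n .
\end{equation}
As $q>1$ and $t>2$, the right-hand side is bounded in $\Lp^s_{\rm loc}$ for some $s\in(1,2)$. Interior regularity bounds $u_n$ in $W^{2,s}_{\rm loc}$, and Sobolev embedding gives (i).

In (ii) we therefore have $u_n\to u$ locally uniformly and $\pp_nu_n\rightharpoonup(-i\nabla-A_0)u$. Passing to the limit in \eqref{eq:ell} gives $H_0u=v$ as distributions. This suffices, because $H_0$ is essentially self-adjoint on $C_c^\infty$.
\end{proof}

\begin{lemma}\label{lem:ess}
We have $\sigma_{\rm ess}(H)\subset\sigma(H_0)$.
\end{lemma}

\begin{proof}
Let $(u_j)$ be a normalised, weakly null Weyl sequence for $\omega\in\sigma_{\rm ess}(H)$. Then $(e^{-H}-e^{-\omega})u_j\to0$, and $\chi_ze^{-H}$ is compact by \eqref{eq:heat}. So $u_j\to0$ in $\Lp^2_{\rm loc}$.

Take a real $\theta\in C_c^\infty(D_1)$ with $\Lp^2$ norm one, and for $\ell\ge1$ put $\theta_y(x):=\ell^{-1}\theta((x-y)/\ell)$. We have
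\[
(H-\omega)\theta_yu_j=\theta_y(H-\omega)u_j-2i\nabla\theta_y\cdot\pp u_j-(\Delta\theta_y)u_j .
\]
Hence $\int\|(H-\omega)\theta_yu_j\|^2dy\le C\ell^{-2}$ for large $j$. On the other hand, $\int_{|y|\ge n}\|\theta_yu_j\|^2dy\to1$ as $j\to\infty$, for every $n$. So there are points $|y_n|\ge n$ and unit vectors $v_n$ supported in $D_\ell(y_n)$ with $\|(H-\omega)v_n\|\le C/\ell$.

After translation and change of gauge, Lemma~\ref{lem:limit} shows that a subsequence converges uniformly to a unit vector $v$ with $\|(H_0-\omega)v\|\le C/\ell$. As $\ell$ is arbitrary, $\omega\in\sigma(H_0)$.
\end{proof}

By Lemma~\ref{lem:ess} we can enlarge $I$ slightly, without changing $P$ or $\Pi$, so that its endpoints lie outside $\sigma(H)\cup\sigma(H_0)$. Let $\Gamma$ be the positively oriented circle with diameter $I$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
(i) We have $P=e^{-H}\tilde Pe^{-H}$ with
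\[
\tilde P=-\frac1{2\pi i}\int_\Gamma e^{2\zeta}(H-\zeta)^{-1}d\zeta.
\]
By \eqref{eq:CT}, $\|\chi_z\tilde P\chi_{z'}\|\le Ce^{-c|z-z'|}$. Together with \eqref{eq:heat} this gives
\[
|P(x,y)|\le C\sum_{z,z'}e^{-c|x-z|}e^{-c|z-z'|}e^{-c|z'-y|},
\]
and (i) follows with a smaller $c$.

(ii) We show by induction that $\|1_Ye^{-nH}\|_{2/n}\le C_n|Y|^{1/2}$ for $Y\subset Q_z$. By \eqref{eq:heat}, $\|1_Ye^{-H}\chi_{z'}\|_2\le C|Y|^{1/2}e^{-c|z-z'|}$, which settles $n=1$. For $n\ge2$, Proposition~\ref{prop:rot} and H\"older's inequality give
\[
\|1_Ye^{-nH}\|_{2/n}^{2/n}\le\sum_{z'}\|1_Ye^{-H}\chi_{z'}\|_2^{2/n}\,\|\chi_{z'}e^{-(n-1)H}\|_{2/(n-1)}^{2/n}\le C_n|Y|^{1/n}.
\]
Since $e^{nH}P$ is bounded and $n$ is arbitrary, (ii) follows.

(iii) It suffices to show, for every sequence $|y_n|\to\infty$ and the operators of Lemma~\ref{lem:limit}, that the kernels of $P_n:=1_I(H_n)$ converge locally uniformly to that of $\Pi$.

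Let $\zeta\notin\R$ and $v\in\Lp^2$. By Lemma~\ref{lem:limit}(ii), every weak limit point of $u_n:=(H_n-\zeta)^{-1}v$ equals $(H_0-\zeta)^{-1}v$. The norms converge too, since $\|u_n\|^2=\operatorname{Im}\langle v,u_n\rangle/\operatorname{Im}\zeta$. So $H_n\to H_0$ in the strong resolvent sense. The endpoints of $I$ are not eigenvalues of $H_0$, and hence $P_n\to\Pi$ strongly \cite[Theorem VIII.24]{RS}.

By Lemma~\ref{lem:limit}(i), we can write $(P_nv)(x)=\langle k_{n,x},v\rangle$ for $x\in D_r$ and large $n$. The maps $x\mapsto k_{n,x}\in\Lp^2$ are uniformly bounded and uniformly H\"older continuous. Thus the kernels $P_n(x,x')=\langle k_{n,x},k_{n,x'}\rangle$ are bounded and equicontinuous on $D_r\times D_r$. The Arzel\`a--Ascoli theorem and the strong convergence finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:area}}

By Theorem~\ref{thm:stab} it suffices to consider $P=\Pi$. We write $\sigma(L):=L^{-1}S_\alpha(\Pi,L\Lambda)$.

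Let $\mathcal F$ be the class of bounded, non-negative, rotation invariant functions $F$ of a measurable set $E$ for which there is a radius $r$ with the following properties:
\begin{itemize}
\item $F(E)$ depends only on $1_E|_{D_r}\in\Lp^1(D_r)$, and does so continuously;
\item $F(E)=0$ if $D_r\cap E$ or $D_r\setminus E$ is a null set.
\end{itemize}
For a region $\Lambda$ of finite perimeter we define the linear functionals
\[
\langle F\rangle:=\int_\R F(\{x_1<t\})\,dt,\qquad e_L(F):=\frac1L\int F(L\Lambda-x)\,dx-\langle F\rangle\Per(\Lambda).
\]

\begin{lemma}\label{lem:blow}
For $F\in\mathcal F$ we have $\liminf_{L\to\infty}e_L(F)\ge0$. If moreover $F(E)\le C\Per(E;D_r)$ for all $E$, then $e_L(F)\to0$.
\end{lemma}

\begin{proof}
We use De Giorgi's theorems \cite[Chapter 15]{Maggi}. The perimeter measure of $\Lambda$ is the Hausdorff measure $\mathcal H^1$ on the reduced boundary $\partial^*\Lambda$. For $y\in\partial^*\Lambda$ the sets $\Lambda_{L,y}:=L(\Lambda-y)$ converge in $\Lp^1_{\rm loc}$ to a half-plane $W_y$ bounded by a line through $0$, and their perimeter measures converge weakly to that of $W_y$.

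Since $F(E)=0$ whenever $\Per(E;D_r)=0$, Tonelli's theorem gives, with $0/0:=0$,
\[
\frac1L\int F(L\Lambda-x)\,dx=\int_{\partial^*\Lambda}\int_{D_r}\frac{F(\Lambda_{L,y}-\xi)}{\Per(\Lambda_{L,y};D_r(\xi))}\,d\xi\,d\mathcal H^1(y).
\]
A line meets a circle in at most two points, so the integrand converges pointwise to the same expression for $W_y$. Its denominator is the length of a chord. After a rotation, the inner integral of the limit is
\[
\int_{D_r}\frac{F(\{x_1<-\xi_1\})}{2\sqrt{r^2-\xi_1^2}}\,d\xi=\langle F\rangle .
\]
Fatou's lemma gives the first claim, and dominated convergence gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
\emph{Step 1: comparison with the geometry.} Let $\Per(\Lambda)<\infty$. Put $G(E):=g_E(0)$ and, for $\ell\ge24$,
\begin{gather*}
F_\ell(E):=\ell^{-2}\int\Phi(1_{\rho R_\ell}T_E(\Pi)1_{\rho R_\ell})\,d\rho,\\
G_\ell(E):=\ell^{-2}\int N(E;\rho R_\ell)\,d\rho,\qquad G_\ell^-(E):=\ell^{-2}\int N(E;\rho R_\ell^-)\,d\rho .
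\end{gather*}
These functions belong to $\mathcal F$. For $F_\ell$, continuity follows from \eqref{eq:cont1} and \eqref{eq:up}, because Lemma~\ref{lem:block} gives
\[
\Psi\big(1_R(T_E(\Pi)-T_{E'}(\Pi))1_R\big)\le C_\ell\,\phi(|(E\triangle E')\cap R|).
\]
By Fubini's theorem, $e_L(G_\ell)=e_L(G)$ and $e_L(G_\ell^-)=(1-6/\ell)^2e_L(G)$. By Proposition~\ref{prop:two}, the functions $CG_\ell-F_\ell$ and $CF_\ell+\frac14G_\ell-G_\ell^-$ are non-negative, so Lemma~\ref{lem:blow} applies to them. With $\mathcal E:=\limsup_Le_L(G)\in[0,\infty]$ we obtain
\begin{equation}\label{eq:exc}
\liminf_Le_L(F_\ell)\ge0,\qquad c\,\mathcal E\le\limsup_Le_L(F_\ell)\le C\mathcal E,
\end{equation}
where $c$ and $C$ do not depend on $\ell$. Translation covariance gives $S^\ell(\Pi,E)=\int F_\ell(E-x)\,dx$. Therefore Lemma~\ref{lem:loc} and Proposition~\ref{prop:two} show that
\begin{equation}\label{eq:sand}
(1-C\eta_\ell)\sigma(L)\le\langle F_\ell\rangle\Per(\Lambda)+e_L(F_\ell)\le(1+C\eta_\ell)\sigma(L).
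\end{equation}

\emph{Step 2: two cases in which $\mathcal E=0$.} The relative isoperimetric inequality implies
\[
\big(|D_3\cap E|\,|D_3\setminus E|\big)^{1/2}\le C\Per(E;D_3).
\]
If $\alpha\ge1/2$, then $\phi(t)\le Ct^{1/2}$ on bounded intervals. So $G(E)\le C\Per(E;D_3)$, and $\mathcal E=0$ by Lemma~\ref{lem:blow}.

Now let $\alpha$ be arbitrary and $|\{\dist(\cdot,\partial\Lambda)<r\}|=O(r)$. For $\tau>0$ write $G=(G-\tau)_++\min(G,\tau)$. The first term is at most $C_\tau\Per(E;D_3)$, so $e_L((G-\tau)_+)\to0$. The second term, evaluated at $L\Lambda-x$, vanishes unless $\dist(x,L\partial\Lambda)<3$. Hence $\mathcal E\le C\tau$ for every $\tau$, that is, $\mathcal E=0$.

\emph{Step 3: the coefficient.} For $\Lambda=D_1$ we have $\mathcal E=0$, so \eqref{eq:exc} and \eqref{eq:sand} give
\[
(1-C\eta_\ell)\limsup\sigma\le2\pi\langle F_\ell\rangle\le(1+C\eta_\ell)\liminf\sigma .
\]
Thus $m:=\lim_\ell\langle F_\ell\rangle$ exists and is finite. It is positive, because $\sigma(L)\ge cL^{-1}N(LD_1)$ and $L^{-1}N(LD_1)\to2\pi\langle G\rangle>0$.

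For any region of finite perimeter, letting $L\to\infty$ and then $\ell\to\infty$ in \eqref{eq:sand} now gives
\[
\liminf\sigma\ge m\Per(\Lambda),\qquad m\Per(\Lambda)+c\,\mathcal E\le\limsup\sigma\le m\Per(\Lambda)+C\mathcal E .
\]
So \eqref{eq:area} holds exactly when $e_L(G)\to0$. For $\alpha<1$ and $r=3/L$, scaling gives
\[
e_L(G)=3|D_3|^{2\alpha}\Big(\frac1r\int o_r^\alpha-\kappa_\alpha\Per(\Lambda)\Big).
\]
With Step 2, this proves (a), (b) and (c) for finite perimeter.

\emph{Step 4: infinite perimeter.} By \eqref{eq:low},
\[
S_\alpha(\Pi,E)\ge c\|T_E(\Pi)\|_2^2\ge c\int_{|h|<1}|E\triangle(E+h)|\,dh.
\]
Let $u_L$ be the mollification of $1_\Lambda$ at scale $1/L$. The gradient of the mollifier has mean zero, so
\[
\|\nabla u_L\|_{\Lp^1}\le CL\int_{|h|<1}|\Lambda\triangle(\Lambda+h/L)|\,dh\le C\sigma(L).
\]
By lower semicontinuity of the total variation, $\Per(\Lambda)=\infty$ forces $\sigma(L)\to\infty$. This completes (a) and (b).

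\emph{Step 5: the example.} For $j\ge2$ let $\Sigma_j:=(\frac1{j+1},\frac1j)\times(0,1)$. For each $p\in2^{-j}\mathbb Z^2$ with $D_{2^{-j}}(p)\subset\Sigma_j$, remove from $(0,1)^2$ the closed disc of radius $4^{-j}$ about $p$. The remaining set $\Lambda$ is open and connected. There are at most $C4^jj^{-2}$ holes in $\Sigma_j$, so $\Per(\Lambda)\le4+C\sum_jj^{-2}<\infty$.

Let $2^j\le L<2^{j+1}$ with $j$ large, and let $x\in L\Sigma_j$ have distance at least $5$ from the boundary of $L\Sigma_j$. Then $D_3(x)$ contains a hole of radius at least $1/L$, and $|D_3(x)\cap L\Lambda|\ge1$. So $g_{L\Lambda}\ge cL^{-2\alpha}$ on a set of measure at least $cL^2j^{-2}$. Proposition~\ref{prop:two} gives (d).
\end{proof}

\section{Proof of Theorem~\ref{thm:rate} and Proposition~\ref{prop:vol}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $E:=L\Lambda$ and $\ell:=\lfloor c_0L\rfloor$, where $c_0>0$ is small and depends on $\Lambda$. Since $N_\beta(E)\le CL$, Lemma~\ref{lem:loc} allows us to replace $S_\alpha$ by $S^\ell$ at a cost of $O(1)$. Only windows $R$ that meet $\partial E$ contribute, and their centres fill an area $O(\ell^2)$. It therefore suffices to bound the number $\Delta_R$ of \eqref{eq:Delta} for such a window.

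Rotate the coordinates so that $E\cap R=\{x_2<\gamma(x_1)\}\cap R$, where $\gamma\colon\R\to\R$ has a Lipschitz constant depending only on $\Lambda$. We use the standard grid of these coordinates. Put $d(x):=|x_2-\gamma(x_1)|$ and choose the gauge $A=A_0+a$ with
\[
a(x):=\Big(-\int_{\gamma(x_1)}^{x_2}(B-B_0)(x_1,t)\,dt,\ 0\Big).
\]
Then $|a|+|V|\le w$, where $w(x):=C(1+d(x))^2(1+|x|)^{-\varepsilon}$. This weight satisfies
\begin{equation}\label{eq:temp}
w(x)\le Cw(y)(1+|x-y|)^3.
\end{equation}

For $\zeta\in\Gamma$ and $\varphi,\varphi'\in\Lp^2$, let $u:=(H-\bar\zeta)^{-1}\chi_z\varphi$ and $v:=(H_0-\zeta)^{-1}\chi_{z'}\varphi'$. By \eqref{eq:CT} they decay exponentially, so both lie in both form domains. Subtracting the two forms gives
\[
\big\langle\chi_z\varphi,\big((H-\zeta)^{-1}-(H_0-\zeta)^{-1}\big)\chi_{z'}\varphi'\big\rangle=\langle\pp u,av\rangle+\langle au,(-i\nabla-A_0)v\rangle-\langle u,Vv\rangle .
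\]
We split the right-hand side over cells, use \eqref{eq:CT} and \eqref{eq:temp}, and integrate over $\Gamma$. This yields
\[
\|\chi_z(P-\Pi)\chi_{z'}\|\le Cw(z)e^{-c|z-z'|}.
\]

By Lemma~\ref{lem:block} for the index $\beta$, the blocks of $P$ and $\Pi$ decay exponentially in $\|\cdot\|_{2\beta}$. We insert $\sum_u\chi_u$ between the factors in
\[
P-\Pi=(P-\Pi)P+\Pi(P-\Pi)
\]
and obtain from Proposition~\ref{prop:rot} that
\[
\|\chi_z(P-\Pi)\chi_{z'}\|_{2\beta}^{2\beta}\le Cw(z)^{2\beta}e^{-c|z-z'|}.
\]
If $Q_z$ meets $R\setminus E$ and $Q_{z'}$ meets $R\cap E$, then $d(z)\le C(1+|z-z'|)$. Hence \eqref{eq:cont2} gives
\begin{equation}\label{eq:win}
\Delta_R\le C\sum_{z:\ Q_z\cap R\ne\emptyset}w(z)^{2\beta}e^{-cd(z)}.
\end{equation}
Summing first over $z_2$, we bound this by $C\sum_{|z_1|\le CL}(1+|z_1|)^{-2\beta\varepsilon}\le CL^{1-2\beta\varepsilon}$. This proves the estimate.

For optimality let $\alpha\ge1/2$, $\Lambda=D_1$ and $s(L):=S_\alpha(\Pi,D_L)=2\pi mL+o(L)$. There are arbitrarily large $L$ with
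\[
s(L+L^{1-\varepsilon})-s(L)\ge\pi mL^{1-\varepsilon}.
\]
Otherwise, summing along $t_{j+1}=t_j+t_j^{1-\varepsilon}$ would give $\limsup s(t_j)/t_j\le\pi m$. Choose such values $L_k$ with $L_{k+1}>8L_k$. Let $V=0$, let $B$ equal $B_k:=B_0(1+L_k^{-\varepsilon})^2$ for $L_k/2<|x|<2L_k$, and let $B=B_0$ elsewhere. This field satisfies the hypothesis. For large $k$, scaling shows that the entropy of $D_{L_k}$ in the constant field $B_k$ is $s(L_k+L_k^{1-\varepsilon})$.

Repeat the argument above for $L=L_k$, with $B_k$ in place of $B_0$. The constants are uniform in $k$ because $B_k\to B_0$. If $c_0$ is small, the new field $a$ vanishes within distance $cL_k$ of $R$. So we may take $w:=CL_k^{-1}(1+d)(1+\dist(\cdot,R))$, and \eqref{eq:win} gives $\Delta_R\le C$. Therefore
\[
S_\alpha(P,D_{L_k})=s(L_k+L_k^{1-\varepsilon})+O(1)\ge s(L_k)+\pi mL_k^{1-\varepsilon}-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
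Both $H_0$ and $H$ preserve the angular momentum $j\in\mathbb Z$. Put $t:=B_0|x|^2/2$. For $j\ge0$, the operator $H_0$ has in sector $j$ the simple eigenvalue $B_0$, with normalised eigenvector $\psi_j\propto(x_1+ix_2)^je^{-t/2}$. All its other spectrum lies in $[3B_0,\infty)$. Under $|\psi_j|^2dx$ the variable $t$ has density $t^je^{-t}/j!$.

With $\kappa:=B_0/3$ we have $V=\kappa\operatorname{Re}(e^{i\pi/8}e^{-(2+3i)t})$. Hence
\[
v_j:=\langle\psi_j,V\psi_j\rangle=\kappa\,18^{-(j+1)/2}\cos\frac{(2j+1)\pi}8,\qquad\|V\psi_j\|^2\le\kappa^25^{-j-1}.
\]
Since $|V|\le\kappa$, the spectrum of $H$ below $8B_0/3$ consists of one eigenvalue $\omega_j$ for each sector $j\ge0$. Temple's inequality \cite[Theorem XIII.5]{RS} gives
\[
|\omega_j-B_0-v_j|\le\|V\psi_j\|^2/B_0<|v_j|,
\]
where we used $5>\sqrt{18}$ and $\cos(3\pi/8)>1/3$. So $\omega_j\le B_0$ if and only if $j\equiv2,3,4,5\pmod8$.

Let $P_*$ be the projection onto the span of the $\psi_j$ with these indices. The distance from $\psi_j$ to the eigenspace of $\omega_j$ in its sector is at most $\|V\psi_j\|/B_0$. Thus $1_{\le B_0}(H)-P_*$ is a Hilbert--Schmidt operator.

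Let $P_0$ be the projection onto the lowest Landau level and $U$ the rotation by $\pi/4$. A discrete Fourier expansion gives $P_*=\frac12P_0+\sum_{n=1}^7c_nU^nP_0$. The set $E=L\Lambda$ has distance at least $cL$ from its seven rotated copies. Therefore the kernel of $P_*-\frac12P_0$ is $O(e^{-cL^2})$ on $E\times E$. As $P_0(x,x)=B_0/2\pi$, we obtain
\[
\|T_E(P_*)\|_2^2=\int_EP_*(x,x)\,dx-\|1_EP_*1_E\|_2^2\ge\Big(\frac12-\frac14\Big)\frac{B_0}{2\pi}|E|-o(1).
\]
Hence $\|T_E(1_{\le B_0}(H))\|_2^2\ge cL^2$ for large $L$. The claim follows from $f(s)\ge cs^2$ on $[0,1/2]$.
\end{proof}

\end{document}
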